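\documentclass[11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\renewcommand{\d}{\delta}
\renewcommand{\k}{\kappa}
\renewcommand{\l}{\lambda}
\renewcommand{\o}{\omega}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\es}{\varnothing}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\rest}{\!\restriction\!}
\newcommand{\cat}{{}^\frown}
\newcommand{\Ec}[1]{E^{#1}_{\mu\text{-cub}}}
\newcommand{\PlOne}{\textbf{I}}
\newcommand{\PlTwo}{\textbf{II}}

\swapnumbers
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{claim}{Claim}[Thm]
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Question}[Thm]{Question}
\newenvironment{proofOf}[1]
 {\renewcommand{\qedsymbol}{$\square_{\,\text{#1}}$}\begin{proof}}{\end{proof}}

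\title{On Closed Relations and Borel Reducibility\\ in Generalised Baire Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\k=\k^{<\k}$ be uncountable. We extend the theorem of Friedman, Hyttinen
and Kulikov on reducing group actions to $E_0$, and show in ZFC that it fails
for a closed equivalence relation whose classes have at most two elements.
We also show that ZFC decides neither whether $\Ec\k$ reduces to $\Ec2$ nor
whether all Borel equivalence relations reduce to $\Ec\k$.
This answers both questions of their paper.
\end{abstract}

Throughout, $\k$ is an uncountable cardinal with $\k^{<\k}=\k$. For a cardinal
$2\le\l\le\k$ the space $\l^\k$ has as a basis the sets
$$[p]=\{x\in\l^\k\mid p\subset x\},\qquad p\in\l^{<\k},$$
and products of spaces are taken with supports of size $<\k$. Thus a union of
fewer than $\k$ closed sets is closed. The words \emph{Borel}, \emph{meager},
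$F_\sigma$ and $G_\d$ refer to unions and intersections of $\k$ many sets.
We write $\le_B$ for Borel reducibility, and call $E$ \emph{smooth} if it is
Borel reducible to the identity relation $\id$ on $2^\k$. The relations $E_0$
on $2^\k$ and $E_1$ on $(2^\k)^\k$ are those of agreement from some coordinate on.

We use trees $T$ whose nodes are sequences, or pairs of sequences of equal
length, in which every node has a proper extension and every chain of length
$<\k$ has its union in $T$. A set $D\subseteq T$ is \emph{dense open} if it is
closed under extension and every node has an extension in it. Fewer than $\k$
such sets have a dense open intersection. In the space of branches of $T$
co-meager sets are dense and Borel sets have the Baire property, by the usual
proofs (see \cite{FHK14}).

A function $f\colon\k^\k\to\l^\k$ is \emph{Baire measurable} if preimages of open
sets have the Baire property. In this case we say that $p\in\k^{<\k}$
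\emph{decides} $f(\b)$, with value $v$, if $f(x)(\b)=v$ for co-meager many
$x\in[p]$. For each $\b$ the $p$ which decide $f(\b)$ form a dense open set.
Let $X_f$ be the set of $x$ such that every $f(\b)$ is decided by an initial
segment of $x$, with value $f(x)(\b)$. This set is co-meager.

Friedman, Hyttinen and Kulikov \cite{FHK15} proved two upper bounds. Borel actions
of groups of size $\le\k$ induce relations reducible to $E_0$ (their Theorem~1),
and a class of Borel relations which contains the iterated jumps of $\id$ is
bounded by $\Ec\k$ (their Theorem~11). We show the following.
\begin{enumerate}
\item The first bound holds for every equivalence relation generated by $\k$ many
symmetric relations which take closed sets to closed sets (Theorem~\ref{thm:images}).
It holds for all $F_\sigma$ equivalence relations on $2^\k$ exactly when $\k$ is
weakly compact (Corollary~\ref{cor:wc}).
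\item There is a closed equivalence relation on $\k^\k$ with classes of size
$\le2$ which is reducible neither to $E_0$ nor to any Borel isomorphism relation
(Theorem~\ref{thm:closed}). No Borel equivalence relation bounds all the Borel
ones with classes of size $\le 2$ (Theorem~\ref{thm:nobound}). Either result answers
\cite[Question~3]{FHK15} in ZFC.
\item It is independent of ZFC whether $\Ec\k\le_B\Ec2$, which answers
\cite[Question~15]{FHK15}, and whether the second bound holds for all Borel
equivalence relations (Corollary~\ref{cor:indep}).
\end{enumerate}

\section{Equivalence Relations Generated by Closed Relations}

For a binary relation $K$ let $K[A]=\{y\mid\exists x\in A\ (x,y)\in K\}$.
We shall use the fact that $E_1\le_B E_0$ \cite[Theorem~4]{FHK15}.

\begin{Thm}\label{thm:images}
Let $X\subseteq\k^\k$ be Borel. Let $K_i$, $i<\k$, be symmetric relations on $X$
such that $K_i[A]$ is closed in $X$ whenever $A$ is. Then the equivalence
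relation $E$ generated by the $K_i$ is Borel reducible to $E_0$. The one
generated by fewer than $\k$ of them is smooth.
\end{Thm}
\begin{proof}
Let $F_i$ be generated by the $K_j$ with $j<i$. If $A$ is closed in $X$, then
$F_i[A]$ is the union of the closed sets $K_{j_n}[\cdots K_{j_1}[A]\cdots]$ over
all $(j_1,\dots,j_n)\in i^{<\o}$. There are fewer than $\k$ of these, so $F_i[A]$
is closed. Put
$$f_i(x)=\{p\in\k^{<\k}\mid x\in F_i[X\cap[p]]\},$$
regarded as an element of $2^\k$. Then $f_i$ is Borel, and $f_i(x)$ lists the
basic open sets which meet the $F_i$-class of $x$. This class is closed in $X$,
so $f_i$ reduces $F_i$ to $\id$. As $E$ is the increasing union of the $F_i$,
the map $x\mapsto(f_i(x))_{i<\k}$ reduces $E$ to $E_1$.
\end{proof}

The first case of the next corollary is \cite[Theorem~1]{FHK15}.

\begin{Cor}\label{cor:cases}
We have $E\le_B E_0$ in each of the following cases.
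\begin{enumerate}
\item $E$ is induced by a Borel action of a discrete group $G$ of size $\le\k$
on a Borel subset of $2^\k$.
\item $E$ is generated by $\k$ many continuous closed maps of a Borel set into itself.
\item $\k$ is weakly compact and $E$ is generated by $\k$ many closed relations
on~$2^\k$.
\end{enumerate}
\end{Cor}
\begin{proof}
In (2) apply Theorem~\ref{thm:images} to the symmetrised graphs. In (1) the map
$x\mapsto(gx)_{g\in G}$ is an equivariant Borel injection into the shift action
on $(2^\k)^G$. This space is homeomorphic to $2^\k$ and the shifts are
homeomorphisms, so (2) applies.

For (3), let $K$ and $A$ be closed and let $y$ be in the closure of $K[A]$.
The $p\in2^\a$, $\a<\k$, for which $K$ meets $(A\cap[p])\times[y\rest\a]$ form a tree
of height $\k$ with levels of size $<\k$. It has a branch $x$, and then $x\in A$
and $(x,y)\in K$. So $K[A]$ is closed, and Theorem~\ref{thm:images} applies to the
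symmetrised generators.
\end{proof}

In general it is not enough in Theorem~\ref{thm:images} that the $K_i$ be closed.
The counterexample, and also the results of Section~\ref{sec:cub}, come from the
following construction.

\begin{Def}\label{def:rule}
Let $\mu<\k$ be regular and let $S=S^\k_\mu$ be the set of ordinals below $\k$ of
cofinality $\mu$. An ordinal $\a$ is \emph{closed under} a sequence $p$ if
$p(\b)<\a$ for all $\b<\a$.

A \emph{rule} on $S$ is a family $(K_\a)_{\a\in S}$, where $K_\a$ is a symmetric
relation on $\k^{\a+1}$ and for all $p,q\in\k^\a$ there are $i,j<\k$ with
$(p\cat i,q\cat j)\in K_\a$. The \emph{tree} $T$ of the rule consists of the pairs
$(p,q)\in\k^\b\times\k^\b$, $\b<\k$, such that
$$(p\rest(\a+1),\,q\rest(\a+1))\in K_\a$$
whenever $\a\in S\cap\b$ is closed under both $p$ and $q$. Every node of $T$ has a
proper extension, and $T$ is closed under unions of chains of length $<\k$.
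The \emph{relation} $R$ of the rule is the set of branches of $T$. It is a closed
symmetric subset of $\k^\k\times\k^\k$. For $s\in T$ we write $[s]$ for the set of
branches through $s$.

Given dense open sets $D_i\subseteq T$, $i<\k$, a node of limit length $\a$ is
\emph{generic} if for each $i<\a$ it has a proper initial segment in $D_i$.

Following Shelah (see \cite{Eis}), $S$ is \emph{approachable} if there are bounded
sets $a_j\subseteq\k$, $j<\k$, such that cub many $\a\in S$ have a cofinal subset of
order type $\mu$ whose proper initial segments all belong to $\{a_j\mid j<\a\}$.
\end{Def}

Here and below, ``cub many $\a\in S$'' means all $\a\in C\cap S$ for some cub $C$.
If $\nu^{<\mu}<\k$ for all $\nu<\k$, then any enumeration of the bounded subsets of
$\k$ shows that $S$ is approachable. In particular $S^\k_\o$ always is.

To \emph{pad} a sequence $q$ to length $\g$ is to extend it to length $\g$ with the
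constant value $\g$.

\begin{Lemma}\label{lem:pad}
Let $T$ and $R$ be the tree and the relation of a rule on $S$.
\begin{enumerate}
\item Suppose that $(p,q)\in T$ has length $\b\notin S$, that $p'\supset p$ has length
$\g>\b$, and that $q'$ is $q$ padded to length $\g$. Then $(p',q')\in T$.
\item Under either projection $R\to\k^\k$, preimages of co-meager sets are
co-meager. Hence preimages of sets with the Baire property have it too.
\end{enumerate}
\end{Lemma}
\begin{proof}
The rule imposes nothing at $\b$, and no $\a$ with $\b<\a<\g$ is closed under $q'$.
This gives (1). If $D\subseteq\k^{<\k}$ is dense open, then by (1) every node of
successor length has an extension $(p',q')$ with $p'\in D$. This and symmetry
give (2).
\end{proof}

The next lemma says that two generic points have a common neighbour at almost
every level in $S$, even if they have none in $R$.

\begin{Lemma}\label{lem:key}
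Suppose that $S$ is approachable, $T$ is the tree of a rule on $S$, and
$D_i\subseteq T$ is dense open for $i<\k$. There is a co-meager
$Z\subseteq\k^\k\times\k^\k$ with the following property. If $(x,y)\in Z$ and $e<\k$,
then for cub many $\a\in S$ there is $r\in\k^\a$ with $r(0)=e$ such that
$(x\rest\a,r)$ and $(y\rest\a,r)$ are generic nodes of $T$.
\end{Lemma}
\begin{proofOf}{Lemma~\ref{lem:key}}
We may assume that the $D_i$ decrease. Call $(p,q,r)$ a \emph{triple} if
$(p,r),(q,r)\in T$ and the common length is not in $S$. Call it an
\emph{$i$-triple} if moreover its length exceeds $i$ and $(p,r),(q,r)\in D_i$.

\begin{claim}\label{cl:triple}
If $(p,q,r)$ is a triple, $p_0\supseteq p$, $q_0\supseteq q$ and $i<\k$, then there is
an $i$-triple $(p',q',r')$ with $p'\supseteq p_0$, $q'\supseteq q_0$ and $r'\supsetneq r$.
\end{claim}
\begin{proofOf}{Claim~\ref{cl:triple}}
Lengthen $p_0$ and $q_0$ to a common successor length greater than $i$ and than the
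length of $r$, and pad $r$ to $r_0$ of this length. Extend $(p_0,r_0)$ to
$(p_1,r_1)\in D_i$ of greater successor length, and pad $q_0$ to $q_1$ of this length.
Then extend $(q_1,r_1)$ to $(q',r')\in D_i$ of greater successor length, and pad $p_1$
to $p'$ of this length. By Lemma~\ref{lem:pad}(1) each of the three steps yields a
triple, and the last one is an $i$-triple.
\end{proofOf}

Let $Z$ be the set of $(x,y)$ such that for every triple $(p,q,r)$ with $p\subset x$,
$q\subset y$ and every $i<\k$ there is an $i$-triple $(x\rest\g,y\rest\g,r')$ with
$r'\supsetneq r$. By the claim, $Z$ is an intersection of $\k$ many dense open sets.

Fix $(x,y)\in Z$ and $e<\k$. Say that $r\in\k^\b$ is \emph{admissible} if
$(x\rest\b,y\rest\b,r)$ is a triple. For admissible $r$ and $i<\k$ choose $r'$ as in the
definition of $Z$ and denote it by $\Phi(r,i)$. For each $a\subseteq\k$ of order type
$<\mu$ define $r_a$ by recursion on the order type:
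$$r_\es=\langle e\rangle,\qquad
r_a=\Phi(r_{a\cap i},i)\ \text{ if }i=\max a,\qquad
r_a=\bigcup_{i\in a}r_{a\cap i}\ \text{ otherwise}.$$
By induction $r_a$ is admissible and properly extends $r_{a\cap i}$ for all $i\in a$.
In the last case this is because the length of $r_a$ has cofinality $<\mu$, and so
lies outside $S$.

Let $(a_j)_{j<\k}$ witness approachability. Cub many $\a\in S$ have a cofinal subset
$A$ as in Definition~\ref{def:rule} and also exceed the length of $r_{a_j}$ for every
$j<\a$ for which it is defined. For such $\a$ let $r=\bigcup_{i\in A}r_{A\cap i}$.
If $i\in A$ and $i'$ is the next element of $A$, then
$r_{A\cap i'}=\Phi(r_{A\cap i},i)$ has length strictly between $i$ and $\a$, and it
forms an $i$-triple with initial segments of $x$ and $y$. Hence $r$ has length $\a$
and both $(x\rest\a,r)$ and $(y\rest\a,r)$ are generic.
\end{proofOf}

We apply this to a class of relations which includes the class of
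\cite[Lemma~10]{FHK15}. The only change is that plays may be infinite.

\begin{Def}\label{def:code}
A \emph{code} $c$ assigns to each $u\in\k^{<\o}$ an ordinal $\g_u<\k$ and a set
$P_u\subseteq\l^{\g_u}\times\l^{\g_u}$. Given $\eta,\xi\in\l^\k$, call $u$ \emph{safe} if
$(\eta\rest\g_u,\xi\rest\g_u)\in P_u$. Players \PlOne\ and \PlTwo\ take turns choosing
ordinals below $\k$ for $\o$ moves, with \PlOne\ first, and \PlTwo\ wins if all
positions of the play are safe. Let $B_c$ be the set of $(\eta,\xi)$ for which
\PlTwo\ has a winning strategy.

A limit ordinal $\a<\k$ is \emph{good} if $\g_u<\a$ for all $u\in\a^{<\o}$. For good $\a$
define $B^\a_c\subseteq\l^\a\times\l^\a$ by the same game with moves below $\a$.
An equivalence relation is \emph{reflecting} if it equals $B_c$ for a code $c$ such
that $B_c^\a$ is an equivalence relation for cub many $\a$.
\end{Def}

These games are closed, hence determined, and a winning strategy restricts to
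every good $\a$ which is closed under it. So, as in \cite[Lemma~9]{FHK15}, for any
$\eta,\xi$ there are cub many $\a$ such that
\begin{equation}\label{eq:approx}
(\eta,\xi)\in B_c\iff(\eta\rest\a,\xi\rest\a)\in B^\a_c .
\end{equation}

\begin{Lemma}\label{lem:examples}
The following are reflecting: $E_0$; the iterated jumps $\id^{\b+}$, $\b<\k^+$, of
\cite[Definition~5]{FHK15}; and $L_{\infty\k}$-equivalence of structures with domain
$\k$ in a countable relational vocabulary, coded by elements of $2^\k$.
\end{Lemma}
\begin{proof}
For $E_0$, let $\b$ be the first move of \PlTwo\ and $\g$ the next move of \PlOne.
Make this position unsafe if $\g\ge\b$ and $\eta(\g)\ne\xi(\g)$, and make all other
positions safe. Then $B^\a_c$ is eventual agreement on $\a$.

By \cite[Lemma~10]{FHK15}, each iterated jump has a Borel code whose approximations
are equivalence relations on a cub set. Such a code is a game on a well-founded tree
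$t\subseteq\k^{<\o}$ with a basic open condition at each leaf. Let the first player
who leaves $t$ before reaching a leaf lose, test the condition when a leaf is
reached, and ignore later moves. The resulting code has the same approximations on
a cub set.

The last case is essentially \cite[Lemma~2.7]{HM}. List the partial injections of $\k$
of size $<\k$ as $g_a$, $a<\k$. A position is safe if the maps named by \PlTwo\ form an
increasing chain of partial isomorphisms, each having the preceding move of \PlOne\
as a subset of its domain and range. By the back-and-forth criterion, $B_c$ is
$L_{\infty\k}$-equivalence. For cub many good $\a$, the set $\{g_a\mid a<\a\}$ consists of
maps between bounded subsets of $\a$, contains the identity of each $\b<\a$, and is
closed under inverses and composition. Then \PlTwo\ wins below $\a$ if and only if
this set includes a non-empty family of partial isomorphisms in which every map has,
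for every $\b<\a$, an extension whose domain and range include $\b$. The identities
form such a family, and such families can be inverted and composed. So $B_c^\a$ is
an equivalence relation.
\end{proof}

The next theorem follows the pattern of Hjorth's turbulence theorem \cite{Hj}, with
Lemma~\ref{lem:key} in place of the density of local orbits.

\begin{Thm}\label{thm:ergodic}
Let $R$ be the relation of a rule on an approachable $S$ and let $F$ be a reflecting
equivalence relation on $\l^\k$. Suppose that $f\colon\k^\k\to\l^\k$ is Baire measurable
and $f(x)\,F\,f(y)$ for all $(x,y)\in R$. Then $f(x)\,F\,f(y)$ for co-meager many
$(x,y)\in\k^\k\times\k^\k$.
\end{Thm}
\begin{proofOf}{Theorem~\ref{thm:ergodic}}
Let $c$ witness that $F$ is reflecting. Let $Q_u$ be the set of $(x,y)\in R$ such that
$u$ is safe for $(f(x),f(y))$. It has the Baire property in $R$ by
Lemma~\ref{lem:pad}(2). For $\zeta<\k^+$ define decreasing sets $Y^\zeta_u$ with the
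Baire property by $Y^0_u=R$, intersections at limits, and
$$Y_u^{\zeta+1}=Q_u\cap\bigcap_{a<\k}Y^\zeta_{u\cat a}\qquad\text{or}\qquad
Y_u^{\zeta+1}=Q_u\cap\bigcup_{a<\k}Y^\zeta_{u\cat a},$$
according as \PlOne\ or \PlTwo\ moves at $u$. By induction on $\zeta$, if $u$ is
consistent with a winning strategy of \PlTwo\ for $(f(x),f(y))$, then
$(x,y)\in Y^\zeta_u$. So $Y^\zeta_\es=R$ for all $\zeta$.

A disjoint family of non-meager subsets of $R$ with the Baire property has size
$\le\k$, since each member is co-meager in some $[s]$. Hence there is $\zeta<\k^+$ such
that $Y_u^\zeta\setminus Y_u^{\zeta+1}$ is meager for every $u$. Say that $s\in T$
\emph{secures} $u$ if $Y^\zeta_u$ is co-meager in $[s]$. Every node secures $\es$, and if
$s$ secures $u$, then:
\begin{itemize}
\item[(a)] $Q_u$ is co-meager in $[s]$;
\item[(b)] if \PlOne\ moves at $u$, then $s$ secures every $u\cat a$;
\item[(c)] if \PlTwo\ moves at $u$, then some extension of $s$ secures some $u\cat a$.
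\end{itemize}

Let $D_i$ be the set of nodes $s=(p,q)$ such that $p$ and $q$ decide $f(\b)$ for all
$\b\le i$ and such that, for each $u\in i^{<\o}$ at which \PlTwo\ moves, either no
extension of $s$ secures $u$, or $s$ secures $u\cat a$ for some $a$ below the length
of $s$. By (c) and Lemma~\ref{lem:pad}(1), $D_i$ is an intersection of fewer than $\k$
dense open sets, so it is dense open. If $(p,q)$ is generic of length $\a$, then $p$
and $q$ decide $f(\b)$ for all $\b<\a$. Let $p^f,q^f\in\l^\a$ be the sequences of values.

\begin{claim}\label{cl:win}
If $s=(p,q)$ is generic and its length $\a$ is good, then $(p^f,q^f)\in B^\a_c$.
\end{claim}
\begin{proofOf}{Claim~\ref{cl:win}}
Player \PlTwo\ plays so that $s$ secures the current position $u\in\a^{<\o}$. By (b),
\PlOne\ cannot spoil this. If \PlTwo\ is to move, take $i<\a$ with $u\in i^{<\o}$ and
$\b<\a$ with $s\rest\b\in D_i$. Since the extension $s$ of $s\rest\b$ secures $u$, the
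node $s\rest\b$ secures $u\cat a$ for some $a<\b$, and \PlTwo\ plays $a$.

Each position $u$ reached is safe. Indeed, by (a) and Lemma~\ref{lem:pad}(2) there is
$(x,y)\in[s]\cap Q_u$ with $x,y\in X_f$. Then $p^f\subset f(x)$, $q^f\subset f(y)$ and
$\g_u<\a$.
\end{proofOf}

Take $Z$ from Lemma~\ref{lem:key} and let $(x,y)\in Z\cap(X_f\times X_f)$. For cub many
$\a\in S$ the lemma and the claim give $r$ such that $(f(x)\rest\a,r^f)$ and
$(f(y)\rest\a,r^f)$ lie in the equivalence relation $B^\a_c$. So
$(f(x)\rest\a,f(y)\rest\a)\in B^\a_c$ for stationarily many $\a$, and $f(x)\,F\,f(y)$
by~\eqref{eq:approx}.
\end{proofOf}

\begin{Thm}\label{thm:closed}
There is a closed equivalence relation $E$ on $\k^\k$ with classes of size $\le2$ which
has no Baire measurable reduction to any reflecting equivalence relation. In
particular $E$ is not Borel reducible to $E_0$, to an iterated jump of $\id$, or to a
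Borel isomorphism relation.
\end{Thm}
\begin{proof}
Fix an injection $p\mapsto\ulcorner p\urcorner$ of $\k^{<\k}$ into $\k$. Consider the rule
on $S=S^\k_\o$ given by
$$(p\cat i,q\cat j)\in K_\a\iff i=\ulcorner q\urcorner\ \text{ and }\ j=\ulcorner p\urcorner .$$
Suppose that $(x,y),(x,y')\in R$. Unboundedly many $\a\in S$ are closed under $x$, $y$ and
$y'$, and for them $\ulcorner y\rest\a\urcorner=x(\a)=\ulcorner y'\rest\a\urcorner$. So $y=y'$.
Therefore the union $E$ of $R$ and the diagonal is a closed equivalence relation with
classes of size $\le 2$.

For any co-meager $Z\subseteq\k^\k\times\k^\k$ there are distinct $x_0,x_1,x_2$ with
$(x_m,x_n)\in Z$ for all $m\ne n$, because such triples are co-meager in $(\k^\k)^3$.
So by Theorem~\ref{thm:ergodic} a Baire measurable reduction of $E$ to a reflecting
relation would send three distinct points into one class, which is impossible.

The last sentence follows from Lemma~\ref{lem:examples}. For isomorphism relations
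recall that every isomorphism-invariant Borel set of structures is defined by a
sentence of $L_{\k^+\k}$ \cite{FHK14}. If isomorphism is Borel on an invariant Borel
class, then this applies to each isomorphism type in the class, so there isomorphism
coincides with $L_{\infty\k}$-equivalence.
\end{proof}

To get classes of size exactly $\k$, as \cite[Question~3]{FHK15} asks, relate $(x,i)$ to
$(y,j)$ in $\k^\k\times\k$ when $x\,E\,y$. To get an example on $2^\k$, identify $\k^\k$ with
the $G_\d$ set of sequences having unboundedly many ones, and extend $E$ by equality.
That example is $G_\d$. Whether it can be made closed depends on $\k$.

\begin{Cor}\label{cor:wc}
The following are equivalent.
\begin{enumerate}
\item $\k$ is weakly compact.
\item Every $F_\sigma$ equivalence relation on $2^\k$ is Borel reducible to $E_0$.
\item Every closed equivalence relation on $2^\k$ is smooth.
\item Every closed equivalence relation on $2^\k$ with classes of size $\le2$ is Borel
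reducible to $E_0$.
\end{enumerate}
\end{Cor}
\begin{proof}
Under (1), closed relations take closed sets to closed sets by the proof of
Corollary~\ref{cor:cases}, so Theorem~\ref{thm:images} gives (2) and (3). Each of these
implies (4), as $\id\le_B E_0$. If (1) fails, then $2^\k$ is homeomorphic to $\k^\k$
\cite{HN}, and (4) fails by Theorem~\ref{thm:closed}.
\end{proof}

If the relation with small classes may depend on the target, then every Borel target
can be defeated. The idea of verifying a Borel code by its unique table of values is
that of the proof in \cite{FHK14} that there are non-Borel $\Delta^1_1$ sets; see also
\cite{LS} on injective continuous images of closed sets.

\begin{Thm}\label{thm:nobound}
For every Borel equivalence relation $F$ on $2^\k$ there is a Borel equivalence relation
$E$ with classes of size $\le2$ such that $E\not\le_B F$.
\end{Thm}
\begin{proof}
A \emph{program} $c$ is a well-founded tree $t$ with
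$\k^{\le1}\subseteq t\subseteq\k^{<\o}$ whose leaves are labelled by pairs from $2^{<\k}$.
For a leaf $u$ with label $(p,q)$ let $B_u=[p]\times[q]$. For any other $u\in t$ let $B_u$
be the complement in $2^\k\times2^\k$ of $\bigcup\{B_{u\cat a}\mid u\cat a\in t\}$. Define
$f_c\colon2^\k\times2^\k\to2^\k$ by letting $f_c(d,x)(\b)=1$ if and only if
$(d,x)\in B_{\langle\b\rangle}$. Every Borel function $2^\k\times2^\k\to2^\k$ has this form.
Programs are subsets of a fixed set of size $\k$, so we regard them as elements of
$2^\k$. They form a Borel set $P$, since $t$ is well-founded exactly when
$t\cap\a^{<\o}$ is well-founded for all $\a<\k$.

For $c\in P$ let $z_c$ be the set of $(u,s)\in t\times2^{<\k}$ such that
$\{x\mid(c,x)\in B_u\}$ is co-meager in $[s]$. By induction on $t$, it is the only
$z\subseteq t\times 2^{<\k}$ which satisfies the following.
\begin{itemize}
\item If $u$ is a leaf with label $(p,q)$, then $(u,s)\in z$ if and only if $p\subset c$
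and $q\subseteq s$.
\item If $u\in t$ is not a leaf, then $(u,s)\in z$ if and only if there are no $a$ and
$s'\supseteq s$ with $(u\cat a,s')\in z$.
\end{itemize}
Regard $z_c$ too as an element of $2^\k$. Then $W=\{(c,z_c)\mid c\in P\}$ is Borel.

Define a Borel function $g$ by letting $g(z,x)(\b)=1$ if and only if
$(\langle\b\rangle,s)\in z$ for some $s\subset x$. By the Baire property,
$g(z_c,x)=f_c(c,x)$ for co-meager many $x$. With $+$ denoting coordinatewise addition
modulo $2$, let
$$N=\{z\mid g(z,x)\,F\,g(z,x+z)\text{ for co-meager many }x\}.$$
The recursion displayed above, applied to a fixed Borel set, shows that the quantifier
``for co-meager many'' preserves Borel sets. So $N$ is Borel. Define $E$ on
$2^\k\times2^\k$ by letting $(c,x)\,E\,(d,y)$ if and only if $c=d$ and
$$x=y\qquad\text{or}\qquad (c,x+y)\in W\ \text{ and }\ x+y\notin N .$$
This is a Borel equivalence relation with classes of size $\le2$.

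Suppose that $f_c$ reduces $E$ to $F$, and let $z=z_c$. The second clause above, applied
to the root, shows that $z\ne0$. Translation by $z$ is a homeomorphism, so for co-meager
many $x$ we have
$$g(z,x)\,F\,g(z,x+z)\iff(c,x)\,E\,(c,x+z)\iff z\notin N .$$
Thus $z\in N$ if and only if $z\notin N$, a contradiction.
\end{proof}

The following is proved in \cite[Theorem~2]{FHK15} under $V=L$. We obtain it in ZFC.

\begin{Cor}
There is a smooth Borel equivalence relation on $2^\k$, all of whose classes have size
$2$, which no Borel action of a group of size $\le\k$ induces.
\end{Cor}
\begin{proof}
On the disjoint union $Y$ of $P$ and $W$ pair $c$ with $(c,z_c)$. This relation is Borel
and smooth. If a Borel action of a group of size $\le\k$ induced it, then $c\mapsto z_c$
would be Borel, because the $\k$ many Borel sets $\{c\mid g\cdot c\ne c\}$ cover $P$, and
on each of them $g\cdot c=(c,z_c)$. Then the lexicographically least member of each class
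of the relation $E$ built above for $F=\id$ could be selected in a Borel way. This would
give $E\le_B\id$, which is false.

To move to $2^\k\times2$, which is homeomorphic to $2^\k$, regard $Y$ as a Borel subset of
$2^\k$. Copy the relation to $Y\times\{0\}$ and $Y\times\{1\}$, and pair $(x,0)$ with $(x,1)$
for $x\notin Y$.
\end{proof}

For $\k=\o$ all Borel equivalence relations with finite classes are smooth, by the
Lusin--Novikov theorem. That theorem can be derived from the $G_0$-dichotomy, whose
analogue for uncountable $\k$ was recently refuted by Casarosa and Schlicht \cite{CS}.

\begin{Question}
Suppose that a Borel equivalence relation has classes of size $\le\k$ and that the
saturation of every Borel set is Borel. Must it be Borel reducible to $E_0$?
\end{Question}

\section{$\Ec2$ and $\Ec\k$}\label{sec:cub}

\begin{Def}
Let $\mu<\k$ be regular, $S=S^\k_\mu$, and let $2\le\l\le\k$ be a cardinal. Two elements of
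$\l^\k$ are \emph{$\Ec\l$-equivalent} if they agree at cub many $\a\in S$, or equivalently
on an unbounded set closed under limits of cofinality $\mu$.
\end{Def}

The question whether $\Ec\k\le_B\Ec2$ was asked in \cite{FHK15} and repeated in
\cite[Question~3.46]{KLLS}. In $L$ every $\Sigma^1_1$ equivalence relation is Borel reducible
to $\Ec\k$ \cite{HK}, and even to $\Ec2$ \cite[Theorem~4.2]{HKM20}. Further reductions were
obtained from reflection principles in \cite{AHKM,FMR}. Consistent non-reductions between
relations attached to \emph{different} stationary sets appear in \cite{FHK14,FMR}. The
closest earlier work is that of Fernandes, Moreno and Rinot \cite{FMR}, who use $\k^+$ Cohen
subsets of $\k$ and approachability to exclude Baire measurable reductions of that kind.
We use the same model, but here the stationary set is the same on both sides.

Let $(*)$ be the following hypothesis.
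\begin{quote}
$S$ is approachable, and $V=V_0[G]$, where $\k^{<\k}=\k$ in $V_0$ and $G$ is generic over
$V_0$ for the forcing $\Add(\k,\nu)$ which adds $\nu\ge\k^+$ Cohen subsets of $\k$.
\end{quote}

\begin{Lemma}\label{lem:cohen}
Assume $(*)$. Let $T$ and $R$ be the tree and the relation of a rule on $S$. Suppose that
$f\colon\k^\k\to\l^\k$ is Baire measurable and $f(x)\,\Ec\l\,f(y)$ for all $(x,y)\in R$. Then
there are dense open $D_i\subseteq T$, $i<\k$, such that whenever $(p,q)$ is generic of length
$\a\in S$ and $(p\cat i,q\cat j)\in T$, the sequences $p\cat i$ and $q\cat j$ decide $f(\a)$
with the same value.
\end{Lemma}
\begin{proofOf}{Lemma~\ref{lem:cohen}}
For $\a\in S$ let $N_\a$ be the set of nodes whose two coordinates decide $f(\a)$ with
different values.

\begin{claim}\label{cl:cohen}
There are dense open $D_i\subseteq T$ such that no generic node of length $\a\in S$ has an
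extension in $N_\a$.
\end{claim}
\begin{proofOf}{Claim~\ref{cl:cohen}}
For a branch $z$ of $T$ let $A(z)$ be the set of $\a\in S$ such that $z$ passes through
$N_\a$. If $z\in X_f\times X_f$, then $A(z)$ is non-stationary by the assumption on $f$. By
Lemma~\ref{lem:pad}(2) there are dense open $O_\zeta\subseteq T$, $\zeta<\k$, such that every
branch meeting all of them lies in $X_f\times X_f$. By the $\k^+$-chain condition, $T$,
$(N_\a)_{\a\in S}$ and $(O_\zeta)_{\zeta<\k}$ belong to $V_1=V_0[G\rest I]$ for some
$I\subseteq\nu$ of size $\k$.

Let $t\in T$. In $V_1$ the nodes extending $t$ have a dense subset isomorphic to $\k^{<\k}$:
start from $t$, pass from a node to its $\k$ many extensions by two more coordinates, and take
unions at limits. So one coordinate of $G$ outside $I$ yields a branch $z$ through $t$ which is
$T$-generic over $V_1$, and $V$ is a $<\k$-closed forcing extension of $V_1[z]$. The branch
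meets every $O_\zeta$, so $A(z)$ is non-stationary in $V$. As $<\k$-closed forcing preserves
stationary subsets of $\k$, the set $A(z)$ is non-stationary in $V_1[z]$.

Since $t$ was arbitrary, $T$ forces over $V_1$ that $A(\dot z)$ is non-stationary. Let $\dot C$
name a cub disjoint from it. Let $D_i$ be the set of nodes $t$ which force $\b\in\dot C$ for
some $\b>i$ below the length of $t$. These sets are dense open. A generic node of length $\a$
forces that $\dot C$ is unbounded in $\a$, and hence that $\a\in\dot C$. A node in $N_\a$ forces
$\a\in A(\dot z)$, so it cannot extend such a node.
\end{proofOf}

Let $(p,q)$, $i$ and $j$ be as in the statement. Let $q_0,q_1\supseteq q\cat j$ both decide
$f(\a)$. We may assume that they have the same length $\d>\a+1$. Choose
$p'\supseteq p\cat i\cat\d$ of length $\d'>\d$ which decides $f(\a)$, and pad $q_0,q_1$ to
$q_0',q_1'$ of length $\d'$. No $\b$ with $\a+1<\b\le\d$ is closed under $p'$, and no $\b$ with
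$\d<\b<\d'$ is closed under $q'_0$ or $q_1'$. So $(p',q_0')$ and $(p',q_1')$ are nodes of $T$.
They extend $(p,q)$ and hence are not in $N_\a$. Therefore $q_0$, $q_1$ and $p'$ give $f(\a)$
the same value $v$.

Thus all extensions of $q\cat j$ which decide $f(\a)$ give it the value $v$. They are dense, so
$q\cat j$ decides $f(\a)$ with value $v$. As $T$ and $N_\a$ are symmetric, the same argument
shows that $p\cat i$ decides $f(\a)$. The value is $v$ because $p'\supseteq p\cat i$.
\end{proofOf}

\begin{Thm}\label{thm:colours}
Assume $(*)$ and let $2\le\l<\theta\le\k$ be cardinals. Then there is no Baire measurable
reduction of $\Ec\theta$ to $\Ec\l$. Hence
$$\Ec2<_B\Ec3<_B\cdots<_B\Ec\k .$$
\end{Thm}
\begin{proof}
Suppose that $f_0$ is such a reduction. Let $\pi\colon\k^\k\to\theta^\k$ replace every entry
$\ge\theta$ by $0$. This map is continuous and open, so $f=f_0\circ\pi$ is Baire measurable.
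Consider the rule
$$(p\cat i,q\cat j)\in K_\a\iff i=j .$$
If $(x,y)\in R$, then $x$ and $y$ agree at all $\a\in S$ closed under both, so
$f(x)\,\Ec\l\,f(y)$. Take the $D_i$ from Lemma~\ref{lem:cohen} and then $Z$ from
Lemma~\ref{lem:key}. Fix dense open sets $U_\zeta\subseteq\k^\k\times\k^\k$, $\zeta<\k$, whose
intersection is contained in $Z\cap(X_f\times X_f)$.

We build a continuous, strictly increasing sequence of pairs $(p_\zeta,q_\zeta)$, $\zeta<\k$,
where $p_\zeta,q_\zeta\in\k^{\a_\zeta}$, starting from the empty pair. At stage $\zeta$, if there
are distinct $i,j<\theta$ such that $p_\zeta\cat i$ and $q_\zeta\cat j$ decide $f(\a_\zeta)$ with
the same value, append such $i$ and $j$. Otherwise append zeros. Then extend further so that
$[p_{\zeta+1}]\times[q_{\zeta+1}]\subseteq U_\zeta$. Let $x=\bigcup_\zeta p_\zeta$ and
$y=\bigcup_\zeta q_\zeta$. Then $(x,y)\in Z$ and $x,y\in X_f$.

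Cub many $\a\in S$ are of the form $\a_\zeta$ and admit $r$ such that $(p_\zeta,r)$ and
$(q_\zeta,r)$ are generic. Fix such an $\a$. For each $i<\theta$ both $(p_\zeta\cat i,r\cat i)$
and $(q_\zeta\cat i,r\cat i)$ are in $T$. By Lemma~\ref{lem:cohen}, the sequences $p_\zeta\cat i$,
$r\cat i$ and $q_\zeta\cat i$ decide $f(\a)$ with a common value $v_i<\l$. Since $\l<\theta$,
there are $i\ne j$ with $v_i=v_j$. So the first alternative was taken at stage $\zeta$, and
$$\pi(x)(\a)\ne\pi(y)(\a),\qquad f(x)(\a)=f(y)(\a).$$
This holds for cub many $\a\in S$. Hence $\pi(x)$ and $\pi(y)$ are inequivalent while their
images under $f_0$ are equivalent, a contradiction.

The reductions in the displayed chain are the inclusion maps.
\end{proof}

We turn to the question whether the bound $\Ec\k$ of \cite[Theorem~11]{FHK15} holds for all
Borel equivalence relations. The relation of Theorem~\ref{thm:closed} still lies below
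$E^\k_{\o\text{-cub}}$. To see this, map $x$ to the function whose value at $\a$ codes
$\{x\rest\a,q\}$ if $x(\a)=\ulcorner q\urcorner$ with $(x\rest\a,q)\in T$, and codes $\{x\rest\a\}$
otherwise. If $(x,y)\in R$, the two functions agree at every $\a\in S^\k_\o$ closed under $x$ and
$y$. If $x\ne y$ and they agree unboundedly often, then $(x\rest\a,y\rest\a)\in T$ unboundedly
often, so $(x,y)\in R$. For a counterexample we need a rule under which $x(\a)$ reveals less
about the neighbour of $x$.

\begin{Thm}\label{thm:diamond}
Assume $(*)$. There is a closed equivalence relation on $\k^\k$ with classes of size $\le2$ which
has no Baire measurable reduction to $\Ec\k$.
\end{Thm}
\begin{proof}
The universe is an extension of an intermediate model by one Cohen subset of $\k$, so
$\diamondsuit_S$ holds. Hence there are distinct $\eta_\a,\xi_\a\in\k^\a$ for $\a\in S$ such that
for any distinct $y,y'\in\k^\k$ we have $(y\rest\a,y'\rest\a)=(\eta_\a,\xi_\a)$ for stationarily
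many $\a\in S$. Say that $\eta_\a$ has \emph{mark} $0$ and $\xi_\a$ has mark $1$. All other
elements of $\k^\a$ are unmarked. Let $(p\cat i,q\cat j)\in K_\a$ if and only if both of the
following hold:
\begin{itemize}
\item if $q$ is marked, then $i$ is its mark;
\item if $p$ is marked, then $j$ is its mark.
\end{itemize}
This is a rule. If $(x,y),(x,y')\in R$ and $y\ne y'$, choose $\a\in S$ closed under $x$, $y$ and
$y'$ with $(y\rest\a,y'\rest\a)=(\eta_\a,\xi_\a)$. Then $x(\a)$ equals both $0$ and $1$, which is
absurd. So the union $E$ of $R$ and the diagonal is a closed equivalence relation with classes of
size $\le2$.

Suppose that $f$ is a Baire measurable reduction of $E$ to $\Ec\k$. Take the $D_i$ from
Lemma~\ref{lem:cohen} and $Z$ from Lemma~\ref{lem:key}. Choose distinct $x_0,x_1,x_2\in X_f$ with
$(x_m,x_n)\in Z$ for all $m\ne n$. For cub many $\a\in S$ the three restrictions $x_m\rest\a$ are
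distinct, and the conclusion of Lemma~\ref{lem:key} holds for all these pairs and all $e<3$.

Fix such an $\a$. Choose $n$ such that $x_n\rest\a$ is unmarked, and choose $e<3$ different from
$\eta_\a(0)$ and $\xi_\a(0)$. Let $m\ne n$, and take $r$ with $r(0)=e$ such that $(x_m\rest\a,r)$
and $(x_n\rest\a,r)$ are generic. Then $r$ is unmarked. Let $k$ be the mark of $x_m\rest\a$, or $0$
if there is none. Both
$$(x_m\rest(\a+1),\,r\cat k)\qquad\text{and}\qquad(x_n\rest(\a+1),\,r\cat k)$$
are in $T$, so $f(x_m)(\a)=f(x_n)(\a)$ by Lemma~\ref{lem:cohen}.

Thus $f(x_0)$, $f(x_1)$ and $f(x_2)$ agree at cub many $\a\in S$. So $x_0,x_1,x_2$ lie in one
$E$-class, a contradiction.
\end{proof}

\begin{Cor}\label{cor:indep}
Let $\mu<\k$ be infinite regular cardinals of $L$ and let $G$ be $\Add(\k,\k^+)$-generic over $L$.
Each of the following is true in $L$ and false in $L[G]$.
\begin{enumerate}
\item $\Ec\k\le_B\Ec2$.
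\item Every Borel equivalence relation on $\k^\k$ is Borel reducible to $\Ec\k$.
\end{enumerate}
So both are independent of ZFC, already for $\k=\o_1$ and $\mu=\o$.
\end{Cor}
\begin{proof}
In $L$ both follow from the $\Sigma^1_1$-completeness of $\Ec2$ quoted above.

The set $S$ is approachable in $L$. Indeed, by GCH either $\nu^{<\mu}<\k$ for all $\nu<\k$, or
$\k=\nu^+$ with $\nu$ singular, and in the latter case approachability follows from $\square_\nu$
(see \cite{Eis}). The forcing preserves cofinalities and $\k^{<\k}=\k$, so $S$ remains approachable
and $(*)$ holds in $L[G]$. Now apply Theorems~\ref{thm:colours} and~\ref{thm:diamond}.
\end{proof}

It was noted in \cite{FHK15} that a reduction of $\Ec\k$ to $\Ec2$ would help in comparing
classifiable with non-classifiable theories. Corollary~\ref{cor:indep} shows that ZFC does not
provide one. Under $\diamondsuit_S$, the isomorphism relation of a classifiable theory is
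nevertheless reducible to $\Ec2$ \cite[Lemma~2]{HKM17}.

\begin{Question}
Does ZFC prove that every Borel isomorphism relation is Borel reducible to $\Ec2$?
\end{Question}

\end{document}
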